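\documentclass[10pt,conference,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,cite,algorithm,algorithmic}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\FL}{\mathrm{FL}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\title{Exactly Truthful Restless Bandits in Polynomial Time: A Mean Field Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how to share limited resources over time among agents whose Markov decision processes and states are private, a setting that includes restless bandits. The dynamic pivot mechanism makes truth-telling an exact ex post equilibrium, but needs an optimal joint policy. Mean field mechanisms are tractable, but are truthful only approximately or in the limit. We show that exact incentives, polynomial time and near-optimal welfare can be had together. Our mechanism gives each agent posted prices and a geometric lifetime, and removes agents in such a way that this mean field description of her future is exactly right in the finite system. It is periodic ex post incentive compatible and individually rational, balances the budget in every period, never exceeds a capacity, and uses no prior. With $N$ agents, $T$ periods and $d$ resources of capacity $B$, it obtains a $1-O(\sqrt{(T\log N+\log d)/B})$ fraction of the optimal welfare. We also prove that the guarantee does not extend to dominant strategies: over long horizons, the best ratio for such mechanisms tends to $B/N$, which a lottery achieves.
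\end{abstract}

\section{Introduction}\label{sec:intro}
Many shared systems serve agents whose future needs depend on the service they receive today. A base station schedules devices whose buffers drain, and a garage charges vehicles whose batteries fill. Each agent is a small Markov decision process (MDP), and the agents interact only through a capacity constraint in each period. Such systems are called weakly coupled MDPs. The best known example is the restless bandit \cite{Whittle}, in which at most $B$ of $N$ agents can be served at a time.

When states are observed, large systems of this kind are well understood. Finding an optimal policy is PSPACE-hard in general \cite{PT}, but simple policies are nearly optimal. When states are private, the agents must be given a reason to report them. The dynamic pivot mechanism \cite{BV} does so exactly, even for an agent who knows the current states of all the others. However, it must solve the joint problem, whose state space is exponential in $N$. If the optimal policy is replaced by an approximate one, an agent may profit by lying so as to repair it. \emph{Can a polynomial time mechanism keep the exact incentives of the dynamic pivot, and almost all of its welfare?}

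Our objective is to answer this question for systems with large capacity. We start from the mean field pivot mechanism that Li, Bhattacharyya, Paul, Shakkottai and Subramanian \cite{Li} designed for device-to-device streaming. Their key idea is to keep two descriptions of one system. An agent sees a small problem, in which she lives for a geometric time and her future opponents come from a distribution that she cannot affect. The allocator sees a population. The mechanism has to reconcile the two, and in \cite{Li} this is done by a transfer, in a model with infinitely many agents.

We carry out the reconciliation in a finite system. The difficulty is that demand may exceed capacity, and the current states of the others tell an agent how likely this is. Her true problem therefore has exponentially many states. We use the geometric lifetime as an instrument for hiding this risk. Agents are removed when an overload threatens, and are also removed at other times, so that the chance of removal in the next period is \emph{the same after every history}. The small problem is then exactly the problem that the agent faces.

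\subsection*{Related Work}
Dynamic versions of the Vickrey--Clarke--Groves mechanism were developed in \cite{PS,CPS,BV,AS}. All of them implement an optimal policy. They are tractable when the optimum has special structure, as with rested bandits and the Gittins index \cite{CPS,KLN}. Parkes, Singh and Yanovsky \cite{PSY} allow approximate planning, and obtain an approximate Bayesian equilibrium. In static problems, the conflict between approximation and incentives was identified in \cite{NR}. Exact incentives were later recovered for packing problems \cite{LS} and for Bayesian welfare maximization \cite{DHKN}.

With observed states, near-optimal policies are given in \cite{WW,BS}, and recently in \cite{Hong,Fu}. For finite horizon restless bandits with $B$ proportional to $N$, a loss per agent of $O(1/\sqrt N)$ is known \cite{BS}. We match this rate up to a factor $\sqrt{\log N}$. We know of no earlier polynomial time mechanism for general restless bandits that is exactly ex post truthful and has a welfare ratio tending to one.

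Several of our tools are borrowed. Exponential prices appear in \cite{BGN}, and their use in random order in \cite{AD,GM}. Learning a scale from a sample follows \cite{Goldberg}, and paying the revenue to an excluded agent follows \cite{GL}. Our measure of congestion is a pessimistic estimator in the sense of \cite{Raghavan}. Alaei \cite{Alaei} decouples static buyers by controlling the probability that each is served. What we add is a way to fix such a probability exactly, in every period and conditionally on the joint state.

\subsubsection*{Ex Post, Dominant and Mean Field Equilibria}
In a periodic ex post equilibrium \cite{BV}, an agent may know all current types, and expects the others to be truthful from now on. A mean field equilibrium \cite{IJS,BBW,Li} replaces the others by a fixed distribution, which is only an approximation in a finite system. A dominant strategy must be optimal however the others behave in the future. Ma and Kumar \cite{MK} obtain dominant strategies for linear quadratic Gaussian agents, and point out the difficulty of doing so in general. We determine how much welfare such mechanisms can guarantee in our model.

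\subsection*{Organization and Main Results}
Section~\ref{sec:model} gives the model, and Section~\ref{sec:design} constructs the mechanism. The central step is Lemma~\ref{lem:retain}, a closed formula for a retention probability that vanishes when an overload threatens and has a prescribed mean.

In Section~\ref{sec:prop} we show that the mechanism is exactly periodic ex post incentive compatible (Theorem~\ref{thm:ic}), individually rational and budget balanced, and that it runs in polynomial time. In Section~\ref{sec:eff} we show that it obtains a $1-10\eps$ fraction of the optimal welfare (Theorem~\ref{thm:eff}) whenever $0<\eps\le 1/10$ is rational and
\begin{equation}\label{eq:B}
B\ \ge\ \frac{2}{\eps^2}\Big[(T+3)\ln\frac{T}{\eps}+\ln(d^2N)\Big].
\end{equation}
Together these answer the question above.

Section~\ref{sec:dom} shows that a lottery is asymptotically optimal among dominant strategy mechanisms, even with unlimited computation (Theorem~\ref{thm:dom}). Section~\ref{sec:large} compares the two results in large systems, and Section~\ref{sec:conc} concludes. We use the idea of \cite{Li}, but none of its theorems.

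\section{Resource Sharing Model}\label{sec:model}
There are $N$ agents, $d$ resources, and periods $t=1,\dots,T$. In each period the mechanism assigns every agent an action from a finite set.

\textit{Agents:} A \emph{type} $\theta$ for period $t$ consists of a finite state set, a current state, and reward functions and transition kernels for periods $t,\dots,T$. Rewards are nonnegative and otherwise arbitrary. Action $a$ yields the reward $r(\theta,a)$ and a random new state, and hence a type $\theta^+$ for period $t+1$. Given the current types and actions, the transitions of different agents are independent of each other and of the past. Types are private, may differ across agents, and are not drawn from any prior.

\textit{Resources:} Action $a$ consumes a known amount $c_\nu(a)\in[0,1]$ of resource $\nu$. The \emph{idle} action consumes nothing. In every period, and for all reports, the total consumption of each resource must be at most $B$, an integer with $1\le B<N$. A \emph{slot} is a pair $e=(t,\nu)$. We write $E_t$ for the set of slots in periods $t,\dots,T$, and $D=dT$. Restless bandits have $d=1$ and one other action, \emph{serve}, which consumes one unit.

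\textit{Transfers:} In each period every agent reports a type, which need not be consistent with her earlier reports. The mechanism then chooses actions and payments, possibly at random. Agents observe at least their own actions, and maximize expected total reward minus payments. Mechanisms are measurable and have finite expected payments.

\textit{Welfare:} Welfare is the expected sum of all rewards. Let $\OPT$ be the largest welfare of a feasible policy that observes all types. A policy $\pi$ for agent $i$ alone may be randomized and history dependent. Let $R_i(\pi)$ be its expected reward and $x_i^\pi(e)$ its expected consumption in slot $e$. The \emph{fluid value} is
\[
\FL=\sup\Big\{\sum_i R_i(\pi_i):\ \sum_i x_i^{\pi_i}(e)\le B\ \text{ for all } e\Big\}.
\]
An agent can reproduce her part of any joint policy by simulating the others, so $\OPT\le\FL$. The \emph{stand-alone value} $g_i=\max_\pi R_i(\pi)$ also satisfies $g_i\le\FL$.

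\section{Mean Field Model and Mechanism Design}\label{sec:design}
In Sections~\ref{sec:design}--\ref{sec:eff} we fix a rational $\eps\in(0,1/10]$ that satisfies \eqref{eq:B}, and set
\begin{gather*}
h=\eps/T,\qquad q=1-h,\qquad \rho=(1-\eps)B/N,\\
m=\lceil\eps N\rceil+1,\qquad W=DN/\eps^3,\\
b_t=(1+\eps)^{B-1}h^{T-t}.
\end{gather*}
The mechanism maintains sets $A_1\supseteq A_2\supseteq\cdots\supseteq A_T$ of \emph{active} agents. All other agents are idle.

We begin with the viewpoint of an active agent, who holds a price vector $\lambda\in\mathbb{R}_+^{D}$. In her mean field problem she may take any action $a$ in period $t$ by paying
\begin{equation}\label{eq:pay}
\lambda_t[a]=q^{1-t}\sum_\nu\lambda(t,\nu)\,c_\nu(a).
\end{equation}
Between periods she is removed with probability $h$, independently of everything else, and then stays idle. Let $I_t(\theta)$ be her expected reward from idling in periods $t,\dots,T$. With $J_{T+1}=I_{T+1}=0$, her value while active is
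\begin{multline}\label{eq:bellman}
J_t(\theta)=\max_a\Big\{r(\theta,a)-\lambda_t[a]\\
+\E\big[qJ_{t+1}(\theta^+)+hI_{t+1}(\theta^+)\,\big|\,\theta,a\big]\Big\}.
\end{multline}
Let $a_t(\theta)$ be the first maximizer in a fixed order of the actions that starts with the idle action. Taking $a$ idle in \eqref{eq:bellman} shows by induction that $J_t\ge I_t\ge0$.

Her \emph{forecast} $f_t(\theta;e)\in[0,1]$, for $e\in E_t$, is her expected consumption in slot $e$ if she follows these actions and is never removed. Thus $f_t(\theta;(t,\nu))=c_\nu(a_t(\theta))$, and
\begin{equation}\label{eq:mart}
f_t(\theta;e)=\E\big[f_{t+1}(\theta^+;e)\,\big|\,\theta,a_t(\theta)\big],\quad e\in E_{t+1}.
\end{equation}

\begin{lemma}\label{lem:agent}
Let agent $i$ have initial type $\theta$ and forecast $f=f_1(\theta;\cdot)$. Let $V$ be her expected reward, before payments, in the mean field problem under the actions $a_t$. For every policy $\pi$ and every $s\in[0,1]$,
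\begin{equation}\label{eq:compare}
V-\lambda\cdot f\ \ge\ s\big(q^{T-1}R_i(\pi)-\lambda\cdot x_i^\pi\big).
\end{equation}
Moreover $\lambda\cdot f\le g_i$. If $g_i=0$ and $\lambda=0$, then $f=0$.
\end{lemma}
\begin{IEEEproof}
Suppose she follows $\pi$ until she is removed. She is active in period $t$ with probability $q^{t-1}$, independently of the trajectory of $\pi$. By \eqref{eq:pay} her expected payment is $\lambda\cdot x_i^\pi$. Since rewards are nonnegative, her expected reward is at least $q^{T-1}R_i(\pi)$. The first of these facts also gives $J_1(\theta)=V-\lambda\cdot f$. Now \eqref{eq:compare} holds for $s=1$ by the optimality of $J_1$, and for $s=0$ because $J_1\ge0$. Hence it holds for all $s$, and $\lambda\cdot f\le V\le g_i$. If $g_i=0$ and $\lambda=0$, every action has value zero at every reachable state, so the tie rule chooses the idle action.
\end{IEEEproof}

We now turn to the viewpoint of the system. Let $f_{j,t}$ be the forecast of agent $j\in A_1$, computed from her prices $\lambda^j$ and her report in period $t$. The \emph{congestion} of a set $A\subseteq A_1$ is
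\begin{equation}\label{eq:Phi}
\Phi_t(A)=\sum_{e\in E_t}\ \prod_{j\in A}\big(1+\eps f_{j,t}(e)\big).
\end{equation}
It is nondecreasing in $A$, and it is affine in the forecast of each agent separately. Both the prices and the removals rest on this second property.

\subsection*{Transfer}
Adding agent $i$ to a set $A$ raises $\Phi_1(A)$ by
\[
\sum_e\eps f_{i,1}(e)\prod_{j\in A}\big(1+\eps f_{j,1}(e)\big).
\]
This is her externality, in the sense of the pivot mechanism. It is linear in her own expected consumption, so it can be collected by charging for each use.

We order the agents by a uniformly random permutation $\sigma$, which may be made public. The first $m$ agents are never active. Agent $\sigma(1)$ receives all payments, and her reports are never read. Let $G$ be the largest stand-alone value of the types reported in period $1$ by $\sigma(2),\dots,\sigma(m)$.

The remaining agents are considered in order, starting from weights $w_{m+1}(e)=1$. If $\max_e w_k(e)>W$, admission stops for good. Otherwise $i=\sigma(k)$ joins $A_1$, and we set
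\begin{equation}\label{eq:price}
\lambda^i=\frac{\eps^2G}{D}\,w_k,\quad
w_{k+1}(e)=w_k(e)\,\frac{1+\eps f_{i,1}(e)}{1+\eps\rho}.
\end{equation}
The admission and the prices of an agent depend only on the reports of earlier agents.

\begin{lemma}\label{lem:init}
For all reports, $\Phi_1(A_1)\le b_1$.
\end{lemma}
\begin{IEEEproof}
The last admitted agent sees weights at most $W$, so the final weights are at most $(1+\eps)W$. By \eqref{eq:price}, each product in \eqref{eq:Phi} is a final weight times $(1+\eps\rho)^{|A_1|}\le\exp(\eps(1-\eps)B)$. It therefore suffices to show that
\[
\ln(DW)+(T-1)\ln\tfrac{T}{\eps}\le(B-2)\ln(1+\eps)-\eps(1-\eps)B.
\]
The left side is at most $\ln(d^2N)+(T+2)\ln(T/\eps)$. Since $\eps-\eps^2/2\le\ln(1+\eps)\le\eps$, the right side is at least $\eps^2B/2-2\eps$. The claim follows from \eqref{eq:B} and $2\eps\le\ln(T/\eps)$.
\end{IEEEproof}

\subsection*{Allocation Scheme}
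Let $t\ge2$ and $i\in A_{t-1}$. We decide whether to keep $i$ by looking only at the others. List the members of $A_{t-1}\setminus\{i\}$ as $j_1,\dots,j_n$ in index order, and replace their old forecasts by their new ones, one agent at a time. For $0\le l\le n$, put
\begin{align*}
\Psi_l&=\sum_{e\in E_t}\prod_{k\le l}\big(1+\eps f_{j_k,t}(e)\big)\prod_{k>l}\big(1+\eps f_{j_k,t-1}(e)\big),\\
H_l&=(1-\Psi_l/b_t)^+ .
\end{align*}
For $l\ge1$, let $\bar H_l$ be the expected value of $H_l$ when the new report of $j_l$ is replaced by a random type $\theta^+$, with all other reports held fixed. Here $\theta^+$ is drawn from her report and action in period $t-1$. Agent $i$ is kept with probability
\begin{equation}\label{eq:retain}
p_{i,t}=q\prod_{l=1}^n\frac{H_l}{\bar H_l}
\end{equation}
if $H_1,\dots,H_n$ are all positive, and with probability $p_{i,t}=0$ otherwise. Note that $p_{i,t}$ does not depend on her own report in period $t$.

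\begin{lemma}\label{lem:retain}
Suppose that $\Phi_{t-1}(A_{t-1}\setminus\{i\})\le b_{t-1}$.
\begin{enumerate}
\item For all reports, $p_{i,t}$ is well defined and lies in $[0,1]$.
\item If $p_{i,t}>0$, then $\Phi_t(A_{t-1}\setminus\{i\})<b_t$.
\item If $j_1,\dots,j_n$ are truthful in periods $t-1$ and $t$, then the expectation of $p_{i,t}$, given all types and events through period $t-1$, is exactly $q$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
We have $\Psi_0\le\Phi_{t-1}(A_{t-1}\setminus\{i\})\le hb_t$, so $H_0\ge q$. The quantity $\Psi_l$ is affine in $f_{j_l,t}$. By \eqref{eq:mart}, its expectation under the replacement that defines $\bar H_l$ is $\Psi_{l-1}$. The map $z\mapsto(1-z/b_t)^+$ is convex, so Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\bar H_l\ge H_{l-1}.
\end{equation}
If $H_1,\dots,H_n$ are positive, then so are the denominators in \eqref{eq:retain}, and
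\[
p_{i,t}\le q\prod_{l=1}^n\frac{H_l}{H_{l-1}}=\frac{qH_n}{H_0}\le1.
\]
This proves 1). If $p_{i,t}>0$ then $H_n>0$, and $\Psi_n=\Phi_t(A_{t-1}\setminus\{i\})$. This proves 2).

For 3), let $M_0=1$. Let $M_l=\prod_{k\le l}H_k/\bar H_k$ if $H_1,\dots,H_l$ are positive, and $M_l=0$ otherwise. The new reports are independent, and have the laws used to define the $\bar H_l$. Condition on those of $j_1,\dots,j_{l-1}$, which determine $M_{l-1}$ and $\bar H_l$. If $M_{l-1}=0$ then $M_l=0$. If $M_{l-1}>0$, then $\bar H_l>0$ by \eqref{eq:jensen}, and $M_l=M_{l-1}H_l/\bar H_l$ has conditional mean $M_{l-1}$. Hence $\E M_n=1$, and $p_{i,t}=qM_n$ has mean $q$.
\end{IEEEproof}

Algorithm~\ref{alg} collects the steps.

\begin{algorithm}
\caption{Mean Field Pivot Mechanism for $N$ Agents}\label{alg}
\begin{algorithmic}
\STATE Draw $\sigma$. In each period $t$, collect the reports, and then:
\STATE {\bf Phase 1)} If $t=1$, compute $G$, the set $A_1$ and the prices \eqref{eq:price}. If $t\ge2$, place each $i\in A_{t-1}$ in $A_t$ with probability $p_{i,t}$, using independent coins.
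\STATE {\bf Phase 2)} Give each $i\in A_t$ the action $a_t$ for her prices and her current report. All other agents are idle.
\STATE {\bf Phase 3)} Charge each $i\in A_t$ according to \eqref{eq:pay}, and pay the total to $\sigma(1)$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:feasible}
For all reports, $\Phi_t(A_t\setminus\{i\})\le b_t$ for every $t$ and $i\in A_t$, and no capacity is exceeded.
\end{lemma}
\begin{IEEEproof}
The bound follows by induction from Lemma~\ref{lem:init}, Lemma~\ref{lem:retain} and the monotonicity of $\Phi_t$. If $A_t$ is empty, nothing is consumed. Otherwise take $i\in A_t$, and let $C$ be the consumption of resource $\nu$ by the others in period $t$. We have $(1+\eps)^c\le1+\eps c$ for $c\in[0,1]$, so the term of slot $(t,\nu)$ in \eqref{eq:Phi} gives $(1+\eps)^C\le b_t\le(1+\eps)^{B-1}$. Thus $C\le B-1$, and $i$ adds at most one unit.
\end{IEEEproof}

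In particular, the hypothesis of Lemma~\ref{lem:retain} holds after every history.

\section{Properties of the Mechanism}\label{sec:prop}
\subsection{Truth-telling as an ex post equilibrium}
\begin{definition}
Consider any period, any history of earlier reports and outcomes, and any current types, all known to agent $i$. Suppose that the others are truthful from this period on. A mechanism is \emph{periodic ex post incentive compatible} if truth-telling from this period on always maximizes her expected utility over all strategies. It is \emph{periodic ex post individually rational} if this utility is always at least that of idling with no transfers.
\end{definition}

\begin{theorem}\label{thm:ic}
Algorithm~\ref{alg} is periodic ex post incentive compatible. When all agents are truthful, each admitted agent earns the expected reward $V$ of her mean field problem.
\end{theorem}
\begin{IEEEproof}
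Nothing depends on the reports of $\sigma(1)$, so let $i\ne\sigma(1)$. Let $\theta$ be her true type in period $t$, and let the others be truthful from $t$ on. Condition on the history, the current types, her current report, and the outcome of Phase~1. If $i\notin A_t$, her utility from $t$ on is $I_t(\theta)$ whatever she does. If $i\in A_t$, we claim that it is at most $J_t(\theta)$, with equality when she is truthful from $t$ on.

We use backward induction on $t$. Her report results in some action $a$, which gives her $r(\theta,a)-\lambda^i_t[a]$ now. This settles the case $t=T$. For $t<T$, the probability $p_{i,t+1}$ is determined by the history through period $t$ and the next types of the others. It has conditional mean $q$ by Lemma~\ref{lem:retain}, however her reports have affected that history. It is conditionally independent of her own next type $\theta^+$. By the induction hypothesis, her utility from $t+1$ on is at most
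\[
\E\big[qJ_{t+1}(\theta^+)+hI_{t+1}(\theta^+)\,\big|\,\theta,a\big],
\]
with equality if she is truthful. The claim now follows from \eqref{eq:bellman}, because a truthful report results in the maximizer $a_t(\theta)$.

Her report in period $t$ affects neither her prices nor the probability that $i\in A_t$. Truth-telling is therefore optimal. Finally, the same one-step calculation shows that under truthful play, her type and her active status evolve as in the mean field problem.
\end{IEEEproof}

\subsection{Nature of transfers}
\begin{lemma}
The transfers of Algorithm~\ref{alg} sum to zero in every period, for all reports. The mechanism is periodic ex post individually rational.
\end{lemma}
\begin{IEEEproof}
The first statement is Phase~3. Agent $\sigma(1)$ is idle and receives a nonnegative amount. By the proof of Theorem~\ref{thm:ic}, any other agent obtains either $I_t(\theta)$ or $J_t(\theta)\ge I_t(\theta)$.
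\end{IEEEproof}

\subsection{Computation}
\begin{lemma}
Suppose that $\eps$, the consumptions and the reports are given explicitly with rational entries. Then all prices, actions and retention probabilities can be computed exactly in polynomial time.
\end{lemma}
\begin{IEEEproof}
Values, actions and forecasts at all states of a reported MDP come from backward induction on that MDP alone. A forecast is an expectation under a deterministic policy, so its bit length is polynomial in the input, regardless of the prices. Each weight $w_k(e)$ is a product of at most $N$ factors of polynomial length, so the prices have polynomial length too. The same holds for $b_t$, since $B<N$. Each $\bar H_l$ is a sum over the next states of one agent, and \eqref{eq:retain} has fewer than $N$ factors.
\end{IEEEproof}

\section{Efficiency of the Mechanism}\label{sec:eff}
\begin{theorem}\label{thm:eff}
For every profile of initial types, the welfare of Algorithm~\ref{alg} under truthful reporting is at least $(1-10\eps)\FL$, and hence at least $(1-10\eps)\OPT$.
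\end{theorem}

Fix any policies $\pi_i$ that are feasible in the definition of $\FL$, and write $R_i=R_i(\pi_i)$ and $x_i=x_i^{\pi_i}$. We compare each admitted agent with her policy $\pi_i$, scaled down so that the comparison consumes at most $\rho$ per slot on average. For $k>m$, let
\begin{gather*}
n_k=N-k+1,\qquad Y_k(e)=\sum_{l\ge k}x_{\sigma(l)}(e),\\
s_k=\rho n_k\big/\max\big\{\rho n_k,\ \max_eY_k(e)\big\}.
\end{gather*}
Let $\chi_k$ indicate that position $k$ is admitted. The quantities $\chi_k$, $s_k$, $Y_k$ and, when $\chi_k=1$, the prices $\lambda^{\sigma(k)}$ are all determined by $\sigma(1),\dots,\sigma(k-1)$.

\subsection*{Steps to Prove Efficiency}
\subsubsection{Admission rarely stops}
High prices limit the demand of every agent whose stand-alone value is at most $G$, and there are few other agents.

\begin{lemma}\label{lem:admit}
For all $k>m$ and all $i$, $\Pr(\chi_k=0\mid\sigma(k)=i)\le\eps$.
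\end{lemma}
\begin{IEEEproof}
Let $L=\lceil\eps^{-1}\ln(1/\eps)\rceil$, which is less than $N$ by \eqref{eq:B}. Given $\sigma(k)=i$, positions $2,\dots,m$ hold a uniform sample of $\lceil\eps N\rceil$ of the other agents. This sample misses the $L$ other agents with the largest stand-alone values with probability at most $(1-\eps)^L\le\eps$. Suppose that it does not miss them. Call $j$ \emph{large} if $g_j>G$. Then fewer than $L$ agents before position $k$ are large.

Let $w^*=D/(\eps^2\rho)\ge1$. Suppose that an admitted agent $j=\sigma(l)$ is not large, and that $w_l(e)\ge w^*$. If $G>0$, Lemma~\ref{lem:agent} gives $f_{j,1}(e)\le G/\lambda^j(e)\le\rho$. If $G=0$, it gives $f_{j,1}=0$. In both cases $w_{l+1}(e)\le w_l(e)$. Any step multiplies a weight by at most $1+\eps$. By induction, $w_l(e)$ is at most $w^*(1+\eps)^{1+u}$, where $u$ counts the large agents admitted before position $l$. So up to position $k$ every weight is at most
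\[
w^*(1+\eps)^L\le\frac{2w^*}{\eps}=\frac{2W}{(1-\eps)B}\le W,
\]
and admission does not stop.
\end{IEEEproof}

\subsubsection{The scaling costs little}
We use Maclaurin's inequality \cite{HLP}: among given nonnegative numbers, the mean product of a uniformly chosen subset of size $n$ is at most the $n$th power of their arithmetic mean. Let $\ell=\ln(D+1)$.

\begin{lemma}\label{lem:scale}
For all $k>m$ and all $i$,
\[
\E[s_k\mid\sigma(k)=i]\ \ge\ 1-\eps-2\sqrt{\frac{(\ell+1)N}{Bn_k}}.
\]
\end{lemma}
\begin{IEEEproof}
Condition on $\sigma(k)=i$ throughout. Put $n=n_k$, $\mu=Bn/N$ and $X(e)=Y_k(e)-x_i(e)$. Then $X(e)$ is the sum of $x_j(e)\in[0,1]$ over a uniform set $S$ of $n-1$ other agents. For $\kappa>0$,
\begin{align*}
\E(1+\kappa)^{X(e)}&\le\E\prod_{j\in S}\big(1+\kappa x_j(e)\big)\\
&\le\Big(1+\frac{\kappa B}{N-1}\Big)^{n-1}\le\exp(\kappa\mu).
\end{align*}
Let $X^*=\max\{\mu,\max_eX(e)\}$. Then $\E(1+\kappa)^{X^*}\le\exp(\ell+\kappa\mu)$. Jensen's inequality and $\ln(1+\kappa)\ge\kappa/(1+\kappa)$ give $\E X^*\le(1+\kappa)(\mu+\ell/\kappa)$. Choosing $\kappa=\sqrt{\ell/\mu}$ yields
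\[
1+\E X^*\le1+(\sqrt\mu+\sqrt\ell)^2\le(\sqrt\mu+\sqrt{\ell+1})^2.
\]
Since $\rho n=(1-\eps)\mu$, we have $s_k\ge(1-\eps)\mu/(1+X^*)$. Let $z=\sqrt{(\ell+1)/\mu}$. By Jensen's inequality again, $\E s_k\ge(1-\eps)(1+z)^{-2}\ge1-\eps-2z$.
\end{IEEEproof}

\subsubsection{The prices cancel}
We can now finish the argument.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:eff}]
For an admitted position $k$, write $\lambda_k$, $f_k$ and $V_k$ for the prices, initial forecast and mean field reward of $\sigma(k)$. Let $\mathbf 1$ be the all-ones vector. By \eqref{eq:compare} with $s=s_k$,
\begin{multline}\label{eq:three}
V_k\ \ge\ q^{T-1}s_kR_{\sigma(k)}+\lambda_k\cdot(f_k-\rho\mathbf 1)\\
+\lambda_k\cdot(\rho\mathbf 1-s_kx_{\sigma(k)}).
\end{multline}
By Theorem~\ref{thm:ic}, the welfare is at least the expected sum of $V_k$ over admitted positions. We sum the three terms separately.

Given $\sigma(1),\dots,\sigma(k-1)$, the mean of $s_kx_{\sigma(k)}(e)$ is $s_kY_k(e)/n_k\le\rho$. The third terms therefore have nonnegative expected sum.

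By \eqref{eq:price},
\[
w_k(e)\big(f_k(e)-\rho\big)=\frac{1+\eps\rho}{\eps}\big(w_{k+1}(e)-w_k(e)\big).
\]
The admitted positions are consecutive, and the weights start at $1$ and stay positive. So these expressions sum to at least $-2/\eps$ for each slot. The second terms in \eqref{eq:three} therefore sum to at least $-2\eps G\ge-2\eps\FL$.

For the first terms, use $\chi_ks_k\ge s_k-(1-\chi_k)$ with Lemmas~\ref{lem:admit} and~\ref{lem:scale}. Condition \eqref{eq:B} gives $m\le2\eps N$ and $\ell+1\le\ln(10dT)\le\eps^2B/2$. Since $\sum_{n\le N}n^{-1/2}\le2\sqrt N$, every agent $i$ satisfies
\begin{multline*}
\frac1N\sum_{k>m}\E[\chi_ks_k\mid\sigma(k)=i]\\
\ge(1-2\eps)^2-4\sqrt{(\ell+1)/B}\ \ge\ 1-7\eps.
\end{multline*}
As $q^{T-1}\ge1-\eps$, the welfare is at least $(1-8\eps)\sum_iR_i-2\eps\FL$. Taking the supremum over the policies $\pi_i$ completes the proof.
\end{IEEEproof}

\section{Limits of Dominant Strategies}\label{sec:dom}
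Theorem~\ref{thm:ic} relies on the others being truthful in the future. We now show that this reliance cannot be avoided. Condition \eqref{eq:B} is not assumed in this section.

\begin{definition}
A mechanism is \emph{dominant strategy incentive compatible} if, for all initial types, truth-telling maximizes each agent's expected utility against all strategies of the others. It has \emph{ratio} $\beta$ if its welfare under truthful reporting is at least $\beta\,\OPT$ for all initial types.
\end{definition}

Consider the lottery that picks $B$ agents uniformly at random and gives each of them, free of charge, the best action for her reported type. Truth-telling is dominant, and the welfare is at least $(B/N)\sum_ig_i\ge(B/N)\OPT$.

\begin{theorem}\label{thm:dom}
Consider restless bandits with $T=2K$ periods, and suppose that $\kappa=N/(KB)<1/2$. If a dominant strategy incentive compatible mechanism has ratio $\beta$, then
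\[
\beta\ \le\ \frac BN\cdot\frac{1+\kappa}{1-2\kappa}.
\]
\end{theorem}

The proof uses the following types. Fix $\eta>0$. Type $\theta(j,z,v)$ has parameters $j\in\{1,\dots,K\}$, $z\ge0$ and $v\in[1,1+\eta]^K$. Let $F_j$ be the event that, among the first $K$ periods, the agent is served in period $j$ and in no other. After period $K$ she draws a uniform \emph{shock} from $\{1,\dots,K\}$. If $F_j$ fails, she earns $z$ in period $K+1$. If $F_j$ holds and her shock is $k$, she earns $v_k$ if she is served in period $K+k$. All other rewards are zero. Her state consists of her shock, once drawn, and one bit that records whether her actions are consistent with $F_j$. She can imitate any other type in this family, using her own actions and shock.

Fix an agent $i$, her parameter $j$, and the initial types of the others in this family. In \emph{scenario} $0$ the others are truthful. In scenario $k\ge1$ they are truthful for $K$ periods, and then all report as though their shock were $k$. Suppose that $i$ is truthful. Let $y^\omega_k(z,v)$ be the probability in scenario $\omega$ that $F_j$ holds and she is served in period $K+k$, given that her shock is $k$. Let $\alpha_j$ be the probability of $F_j$ when her type is instead $\theta^\circ=\theta(1,0,\mathbf 1)$. The events $F_j$ are disjoint, so
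\begin{equation}\label{eq:alpha}
\alpha_1+\dots+\alpha_K\le1.
\end{equation}

The next lemma says that a mechanism that follows an agent's wishes early on must later serve her almost as often under an overload as it does normally. It uses the convexity of utility in the type \cite{Rochet}.

\begin{lemma}\label{lem:rigid}
If $v$ is uniform on $[1,1+\eta]^K$, then for each $k\ge1$,
\[
\E_v\,y^0_k(0,v)\ \le\ \E_v\,y^k_k(0,v)+\alpha_j.
\]
\end{lemma}
\begin{IEEEproof}
Let $\xi(z,v)$ be the probability of $F_j$. It is the same in all scenarios, because they agree in the first $K$ periods. Her shock is independent of those periods, so $0\le y_k^\omega\le\xi$. With expected payment $P^\omega$, her utility is
\[
U^\omega(z,v)=z(1-\xi)+\frac1K\sum_kv_ky^\omega_k-P^\omega .
\]
She can imitate any $(z',v')$, and truth-telling is optimal in every scenario. Hence $U^\omega$ is convex, with the bounded subgradient $(1-\xi,y^\omega_1/K,\dots,y^\omega_K/K)$. In particular $\xi$ is nonincreasing in $z$, and
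\begin{equation}\label{eq:env}
U^\omega(z,v)=U^\omega(0,v)+\int_0^z\big(1-\xi(u,v)\big)\,du .
\end{equation}
It follows that $U^0-U^k$ does not depend on $z$. Neither does its increment as $v_k$ goes from $1$ to $1+\eta$ with the other coordinates fixed. That increment is $K^{-1}\int(y^0_k-y^k_k)\,dv_k$. Averaging over the other coordinates gives, for every $z$,
\begin{equation}\label{eq:gap}
\E_v(y^0_k-y^k_k)(0,v)=\E_v(y^0_k-y^k_k)(z,v)\le\E_v\,\xi(z,v).
\end{equation}

By imitating $\theta^\circ$ she obtains $U^0(z,v)\ge z(1-\alpha_j)-P^\circ$, where $P^\circ$ is the expected payment of $\theta^\circ$ and does not depend on $z$. Divide by $z$ and compare with \eqref{eq:env}. This shows that $\lim_{z\to\infty}\xi(z,v)\le\alpha_j$ for every $v$. Now let $z\to\infty$ in \eqref{eq:gap}, using bounded convergence.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:dom}]
Draw the types independently, with $z=0$ and with $j$ and $v$ uniform. We add an index $i$ to the notation above. By Lemma~\ref{lem:rigid} and \eqref{eq:alpha}, $\E y^0_{i,k}\le\E y^k_{i,k}+1/K$. In scenario $k$, given that the shock of $i$ is $k$, the reports are those made when \emph{every} agent reports the shock $k$. This is the same experiment for all $i$, so the capacity in period $K+k$ gives $\sum_iy^k_{i,k}\le B$. The expected welfare is therefore at most
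\[
\frac{1+\eta}{K}\sum_k\sum_i\E y^0_{i,k}\ \le\ (1+\eta)\Big(B+\frac NK\Big).
\]

Now consider the following policy, which observes all types. In period $j\le K$ it serves the agents with parameter $j$, and in period $K+k$ those with shock $k$, in each case provided that there are at most $B$ of them. An agent earns at least $1$ unless $B$ or more others share her parameter, or $B$ or more others share her shock. By Markov's inequality, each of these events has probability at most $\kappa$. So this policy has expected welfare at least $N(1-2\kappa)$. Hence $\beta N(1-2\kappa)\le(1+\eta)B(1+\kappa)$, and we let $\eta\to0$.
\end{IEEEproof}

\section{Passage to Large Systems}\label{sec:large}
Choosing $\eps$ in terms of the other parameters gives the bound stated in the abstract.

\begin{corollary}
There is a polynomial time mechanism that is periodic ex post incentive compatible, periodic ex post individually rational and budget balanced, and whose welfare is at least
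\[
\Big(1-O\Big(\sqrt{(T\log N+\log d)/B}\Big)\Big)\FL .
\]
\end{corollary}
\begin{IEEEproof}
Let $\eps$ be the reciprocal of an integer, within a factor of two of $C\sqrt{(T\ln N+\ln d)/B}$, for a large absolute constant $C$. If no such $\eps\le1/10$ exists, the bound is vacuous and all agents may be left idle. Otherwise $T\le N$ and $\eps\ge N^{-1/2}$. Then $\ln(T/\eps)\le\frac32\ln N$, so \eqref{eq:B} holds and the results of Sections~\ref{sec:prop} and~\ref{sec:eff} apply.
\end{IEEEproof}

Take restless bandits with $B=\alpha N$ and a fixed even horizon $T\ge8/\alpha$, and let $N$ grow. Our ratio is $1-O(\sqrt{\log N/N})$. The best ratio in dominant strategies stays between $\alpha$ and $\alpha+O(1/T)$.

The exponent of $B$ cannot be improved against the fluid value, even with observed states. Suppose that each of $2B$ agents independently has, with probability $1/2$, a unit reward for being served in period $2$. Then $\FL=B$ and $\OPT=B-\Theta(\sqrt B)$.

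Infinite horizons with discount factor $\delta$ and rewards in $[0,1]$ can be handled by leaving all agents idle after period $T$. We measure rewards and payments in present value, and add the expected value of the idle future to the reward of period $T$. The incentive properties remain exact, and the additional loss is at most $N\delta^T/(1-\delta)$.

Our guarantee has limits. It measures welfare from the first period, and agents who are never admitted or have been removed are indifferent among their reports. It also needs $B$ to grow linearly with $T$, because the threshold $b_t$ rises in every period. We do not know whether a capacity polylogarithmic in $T$ suffices for exact ex post incentives in polynomial time.

\section{Conclusion}\label{sec:conc}
We asked whether the incentives of the dynamic pivot mechanism require solving the joint control problem. For weakly coupled MDPs with large capacity, they do not. Pivot prices and a carefully chosen removal rule make each agent's mean field problem exact in a finite system, at a vanishing cost in welfare. If truth-telling must instead be a dominant strategy, then over long horizons no mechanism improves on the guarantee of a lottery by more than a vanishing amount.

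\end{document}
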